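\documentclass{amsart}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{exa}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{claim*}{Claim}

\newcommand{\nil}{\varnothing}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Fox reimbedding and finite tests for Bing submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakamura proved that if every knot in a closed connected orientable $3$-manifold $M$ can be isotoped into a compact connected submanifold $Y$, then $Y$ can be reimbedded so that its exterior is a union of handlebodies. We show that the hypothesis need only be checked on $2^g$ null-homotopic knots, which depend only on $M$ and on a bound $g$ for the genus of $\partial Y$. We also strengthen the conclusion: $Y$ already contains one half of a minimal genus Heegaard splitting, and the reimbedding can be chosen homotopic to the inclusion relative to that half. The number $2^g$ is optimal up to a constant factor for every irreducible $M$ with non-cyclic fundamental group.
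\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two classical theorems describe how submanifolds and knots can be placed in the $3$-sphere.

\begin{thm}[Fox \cite{Fox}]\label{thm:fox}
A compact connected $3$-submanifold of $S^3$ is homeomorphic to one whose exterior is a disjoint union of handlebodies.
\end{thm}

\begin{thm}[Bing \cite{Bing}]
The only closed connected $3$-manifold in which each knot lies in a $3$-ball is $S^3$.
\end{thm}

Scharlemann and Thompson \cite{ST} found a version of the first theorem for irreducible non-Haken manifolds. The second was extended to genus one by Hass and Thompson \cite{HT} and to every genus by Kobayashi and Nishi \cite{KN}: if all knots in $M$ can be isotoped into one genus $g$ handlebody, then $M$ has a Heegaard splitting of genus $g$. Nakamura \cite{Nak} joined the two lines of work, using the following terms.

\begin{defn}
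Let $Y$ be a compact connected $3$-submanifold of a closed connected orientable $3$-manifold $M$.
\begin{itemize}
\item $Y$ is a \emph{Bing submanifold} if each knot in $M$ can be isotoped into $Y$.
\item A \emph{Fox reimbedding} of $Y$ is an embedding $Y\to M$ whose image has a disjoint union of handlebodies as its exterior.
\end{itemize}
\end{defn}

\begin{thm}[{\cite[Theorem 4]{Nak}}]\label{thm:nak}
A Bing submanifold has a Fox reimbedding.
\end{thm}

Bing's argument uses one knot for all balls, and that of Hass and Thompson uses two knots for all solid tori. In Nakamura's proof the knot is chosen after $Y$ is given. Its tunnel number must be at least the amalgamated Heegaard genus of $M$ along $\partial Y$, and this is unbounded even when the genus of $\partial Y$ is fixed. We show that a finite list of knots can be chosen in advance in every genus. We also describe the position of $Y$ itself, and control the homotopy class of the reimbedding. Write $g(\partial Y)$ for the sum of the genera of the components of $\partial Y$.

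\begin{thm}\label{thm:main}
Let $M$ be a closed connected orientable $3$-manifold and let $g\ge0$. There are null-homotopic knots $K_1,\dots,K_{2^g}$ in $M$ such that the following are equivalent for every compact connected $3$-submanifold $Y\subset M$ with $g(\partial Y)\le g$:
\begin{enumerate}
\item each $K_i$, by itself, can be isotoped into $Y$;
\item $Y$ is a Bing submanifold;
\item every Heegaard splitting $M=W\cup H$ can be isotoped so that $W\subset\inter Y$.
\end{enumerate}
Moreover, for any $W$ as in \textup{(3)}, the inclusion $Y\hookrightarrow M$ is homotopic rel $W$ to a Fox reimbedding.
\end{thm}

Exponentially many knots are really needed. Let $r(M)$ be the rank of $\pi_1(M)$. We call a group \emph{one-relator} if it has a finite presentation with at most one relator.

\begin{thm}\label{thm:lower}
Suppose that $\pi_1(M)$ is not one-relator; this holds if $M$ is irreducible and $\pi_1(M)$ is not cyclic. Let $g\ge r(M)$. For any $2^{g-r(M)}-1$ knots in $M$, there is a $\pi_1$-surjective handlebody of genus $g$ in $M$ into which each of them can be isotoped, and which is not a Bing submanifold.
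\end{thm}

For some manifolds the two bounds can be made to meet. In the $3$-torus, for example, exactly $2^{g-3}$ knots are needed to test the $\pi_1$-surjective submanifolds with $g(\partial Y)\le g$, for each $g\ge3$ (Corollary~\ref{cor:count}).

Like \cite{KN} and \cite{Nak}, we compress $\partial Y$ in the exterior of a characteristic knot. In place of tunnel numbers we use the homology of double branched covers, which lets us compare two knots that are homologous mod $2$ in $Y$. The pigeonhole principle in $H_1(Y;\F_2)$ then gives the number $2^g$. The construction for Theorem~\ref{thm:lower} descends from Kinoshita's realization of prescribed knots as the cycles of a $\theta_n$-curve \cite{Kin}; see also \cite{TY}. Kinoshita's theorem puts $\binom{g+1}{2}$ prescribed knots in a graph of genus $g$ in $S^3$.

\subsection*{Outline}
Notation and two homological lemmas are in \S\ref{sec:prelim}. The test knots are constructed and applied in \S\ref{sec:char}, and the reimbedding is produced in \S\ref{sec:reimb}. In \S\ref{sec:moves} and \S\ref{sec:prescribed} we build the handlebodies of Theorem~\ref{thm:lower}. The proofs are assembled in \S\ref{sec:main}, which ends with special cases and consequences.

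\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and Notations}\label{sec:conv}
We work in the piecewise-linear category. The letter $M$ always denotes a closed connected oriented $3$-manifold. The exterior of a $3$-submanifold $Y$ is $\overline{M-Y}$, and $E(K)$ is the exterior of a knot $K$. For a compact polyhedron $X$ we put
\[
b(X):=\dim H_1(X;\F_3).
\]

If $F$ is a closed orientable surface with components $F_i$, we put $g(F):=\sum g(F_i)$ and $\kappa(F):=\sum g(F_i)^2$. A \emph{compression disk} for $F$ meets $F$ exactly in its boundary, which is essential in $F$. Compression strictly lowers $\kappa$. If some component of $F$ has a compression disk, then so does $F$, by an innermost circle argument.

We will twice use the following remark. Finitely many paths in a closed surface, with distinct endpoints, are homotopic rel endpoints to disjoint embedded arcs. Indeed, start with short arcs and drag their terminal points along the paths by an ambient isotopy. In the same way, paths from a common point to distinct points can be realized as the legs of an embedded star, in any prescribed cyclic order.

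\subsection{Submanifolds of Handlebodies}

\begin{lem}\label{lem:half}
If a compact $3$-manifold $X$ embeds in a disjoint union of handlebodies, then $\dim H_1(X;\F)=g(\partial X)$ for every field $\F$.
\end{lem}

\begin{proof}
Embed $X$ in $S^3$, with exterior $X'$. By duality, $H_1(X;\F)$ and $H_1(X';\F)$ have dimension at least $g(\partial X)$. By Mayer--Vietoris, their direct sum is $H_1(\partial X;\F)$.
\end{proof}

\subsection{Double Branched Covers}
Let $L\subset M$ be empty, or a knot that is null-homologous mod $2$. A mod $2$ chain $C$ with $\partial C=L$ determines a double cover of $M$ branched exactly along $L$, whose monodromy around a loop is the intersection number with $C$. By duality every such cover arises in this way, and there are finitely many. When $L=\nil$ we include the disconnected cover. Define
\[
\beta(L):=\max\{\,b(\Sigma) : \Sigma\to M \text{ is a double cover branched exactly along } L\,\}.
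\]

\begin{lem}\label{lem:beta}
If $K$ is the connected sum of $n$ trefoils, placed in a ball in $M$, then $\beta(K)\ge n$. Inserting three full twists in two strands of a knot does not change $\beta$.
\end{lem}

\begin{proof}
One of the covers in the first statement is the connected sum of two copies of $M$ and $n$ lens spaces of order three. For the second, the covers before and after twisting correspond, and agree outside the preimage of a ball. That preimage is a solid torus, and its meridian changes by six times a curve on its boundary. This does not affect $H_1(\,\cdot\,;\F_3)$.
\end{proof}

\section{Characteristic Knots}\label{sec:char}

As in \cite{KN}, a knot $K$ is \emph{$g$-characteristic} if $E(K)$ is irreducible and every closed connected orientable incompressible surface in $E(K)$ of genus between $1$ and $g$ is a $\partial$-parallel torus.

\subsection{Existence}
We need characteristic knots that are null-homotopic and have large $\beta$. They will come from bridge positions of high distance.

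Let $K$ be in bridge position with respect to a Heegaard splitting $M=V\cup_SW$. Bachman and Schleimer consider three kinds of compression for a surface in $E(K)$: along a disk, along a disk punctured once by $K$, and along a $\partial$-compression disk. In each case the curve or arc on the surface must be essential and not $\partial$-parallel. The \emph{distance} $d(K)$ is measured in the arc and curve graph of $S\cap E(K)$, between the vertices that bound a compression in $V$ and those that bound one in $W$.

\begin{thm}[{\cite[Theorem 5.1, Corollary 6.2]{BS}}]\label{thm:BS}
If $d(K)\ge3$, then $M-K$ is hyperbolic of finite volume. If $P\subset E(K)$ is a connected orientable properly embedded surface with $\chi(P)<0$, whose boundary is empty or meridional, and which has no compression of the three kinds, then $d(K)\le2-\chi(P)$.
\end{thm}

Knots of high distance exist in every $M$ \cite{IS}. To control $\beta$ and the homotopy class as well, we run the argument of Kobayashi \cite{Kob} and Hempel \cite{Hem} inside a normal subgroup of the mapping class group. We use these standard facts \cite{FLP,Iv}.
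\begin{itemize}
\item The mapping class group acts minimally on the compact space $\PML$ of projective measured laminations.
\item A pseudo-Anosov class $\psi$ has two fixed points $\psi^\pm$, and $\psi^n\to\psi^+$ uniformly on compact sets that miss $\psi^-$. The only point of $\PML$ having zero intersection number with $\psi^+$ is $\psi^+$.
\item Pseudo-Anosov classes that share one fixed point share both.
\item If two curves $\delta,\delta'$ fill, the product of Dehn twists $T_\delta^3T_{\delta'}^{-3}$ is pseudo-Anosov.
\end{itemize}

\begin{prop}\label{prop:exist}
For all $g,n\ge0$, there is a null-homotopic $g$-characteristic knot $K\subset M$ with $\beta(K)\ge n$.
\end{prop}

\begin{proof}
Let $K'$ be a sum of $n$ trefoils in a ball. Put it in bridge position, with at least two bridges, with respect to a splitting $V\cup_SW$ of genus at least two. Let $\Gamma$ be the normal subgroup of the mapping class group of $S-K'$ generated by all $T_\delta^3$, where $\delta$ bounds a twice-punctured disk. Regluing the two halves by $\phi\in\Gamma$ gives a knot $K_\phi$ in $M$, obtained from $K'$ by repeatedly inserting three full twists. So $K_\phi$ is null-homotopic, and $\beta(K_\phi)\ge n$ by Lemma~\ref{lem:beta}.

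Let $\cD_V$ be the set of essential non-peripheral curves in $S-K'$ that bound a disk in $V$ meeting $K'$ at most once. Define $\cD_W$ in the same way.

\smallskip\noindent\emph{Step 1: there are non-empty open sets $O_V,O_W\subset\PML$ that miss $\cD_V,\cD_W$ respectively.}
Choose disjoint disks in $V-K'$ that cut off one ball around each bridge, and whose boundaries cut $S-K'$ into twice-punctured disks and unpunctured pairs of pants. Let $O_V$ consist of the laminations whose intersection numbers with the three boundary curves of each unpunctured pair of pants satisfy the strict triangle inequalities. This set is open. It contains any multicurve that meets each of the chosen curves twice.

Let $c\in\cD_V$ meet the chosen curves minimally. If it misses them, then $c\notin O_V$. Otherwise, after removing circles of intersection, a disk bounded by $c$ meets the chosen disks in arcs. It has at least two outermost subdisks, so one of them misses $K'$. This subdisk meets one piece of $S-K'$ in an essential arc with both ends on the same boundary circle. The piece is not a twice-punctured disk, since the subdisk would then separate the two ends of a bridge. So the piece is an unpunctured pair of pants, and a triangle inequality fails there. Thus $c\notin O_V$. The same argument gives $O_W$.

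\smallskip\noindent\emph{Step 2: $d(K_\phi)$ is unbounded on $\Gamma$.}
Two curves bounding twice-punctured disks can be chosen to fill, so $\Gamma$ contains a pseudo-Anosov class. The attracting points of its conjugates are dense. Choose such conjugates $\psi,\omega$ with $\psi^+\in O_V$ and $\omega^+\in O_W-\{\psi^+,\psi^-\}$. Then $\omega^-\ne\psi^-$, so $\omega^j(\psi^-)\in O_W$ for some $j$. Hence the closure of $\omega^{-j}\cD_W$ misses $\psi^-$. With $\phi_m:=\psi^m\omega^{-j}$, the sets $\phi_m\cD_W$ converge uniformly to $\psi^+$.

Suppose that $d(K_{\phi_m})$ is bounded. An arc that bounds a $\partial$-compression is disjoint from a curve that bounds a compression disk on the same side. Also, the curve graph is quasi-isometric to the arc and curve graph \cite[Lemma 2.2]{MM}. So for some fixed $\ell$ there are sequences of curves $c_m^0,\dots,c_m^\ell$, with consecutive terms disjoint or equal, such that $c_m^0\in\phi_m\cD_W$ and $c_m^\ell\in\cD_V$. Pass to a subsequence on which each $c_m^i$ converges to some $\lambda^i\in\PML$. Then $\lambda^0=\psi^+$, and consecutive limits have zero intersection number. It follows that $\lambda^\ell=\psi^+\in O_V$, contrary to Step 1.

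\smallskip\noindent\emph{Step 3: if $K=K_\phi$ has $d(K)>\max\{2g,2\}$, then $K$ is $g$-characteristic.}
By Theorem~\ref{thm:BS}, $E(K)$ is irreducible, $\partial$-irreducible and atoroidal. Suppose that it contains a closed orientable incompressible surface of genus between $2$ and $g$. Consider all connected orientable incompressible surfaces $P$ with empty or meridional boundary and $2-2g\le\chi(P)<0$. Choose one that minimizes first $-\chi(P)$ and then the genus.

Surgery along a once-punctured compression disk preserves incompressibility and Euler characteristic. It would either lower the genus of $P$ or split $P$ into two surfaces of negative Euler characteristic, so $P$ has no such disk. Nor is $P$ $\partial$-compressible, because $\partial E(K)$ is a torus and $P$ is not an annulus. Theorem~\ref{thm:BS} now gives $d(K)\le2g$, a contradiction.
\end{proof}

\subsection{Surfaces in the Exterior}
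Call a compact subset of $M$ \emph{$K$-thin} if it lies in the interior of a regular neighborhood of a finite graph that contains $K$. Adding edges if necessary, we may take this neighborhood to be a handlebody.

\begin{lem}\label{lem:thin}
Let $K$ be $g$-characteristic, and let $M=Y\cup_FZ$, where $F$ is a closed surface disjoint from $K$ with $g(F)\le g$. The submanifolds $Y$ and $Z$ need not be connected. Then $Y$ or $Z$ is $K$-thin.
\end{lem}

\begin{proof}
We induct on $\kappa(F)$. Suppose first that $F$ has a compression disk in $E(K)$; by symmetry, let it lie in $Y$. Let $Q$ be a neighborhood of the disk in $Y$, disjoint from $K$. By induction, $Z\cup Q$ or $Y_-:=\overline{Y-Q}$ is $K$-thin. In the first case $Z$ is $K$-thin.

In the second case, let $U$ be a regular neighborhood of a graph containing $K$, with $Y_-\subset\inter U$. Regard $Q$ as a $1$-handle on $Y_-$, and make its core $\alpha$ transverse to $\partial U$. Attach $1$-handles to $U$ along the arcs of $\alpha-\inter U$. The result $U'$ is again a regular neighborhood of a graph containing $K$, and $Y_-\cup\alpha\subset\inter U'$. An isotopy supported near $Q$, and so fixing $K$, shrinks $Y$ into $\inter U'$. Applying its inverse to $U'$ shows that $Y$ is $K$-thin.

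Now suppose that $F$ has no compression disk in $E(K)$. Each component $F_i$ is then a sphere bounding a ball $R_i\subset E(K)$, or a torus that is incompressible in $E(K)$ and bounds a solid torus $R_i$ with core $K$. Any two of the $R_i$ are nested, are disjoint, or together cover $M$.

The last case cannot occur. Two of the balls do not cover $K$. If $R_j$ is a solid torus and $R_i\cup R_j=M$, then $F_j$ bounds the submanifold $\overline{M-R_j}$ inside $R_i\cap E(K)$. But $R_i\cap E(K)$ is a ball or $T^2\times[0,1]$, and in neither does an incompressible torus bound.

So the union $R$ of all the $R_i$ is a disjoint union of balls and at most one solid torus with core $K$. It is $K$-thin. Its complement is connected and misses $F$, so one of $Y$ and $Z$ lies in $R$.
\end{proof}

\subsection{Homologous Knots}
The next lemma shows that, on the thin side, the mod $2$ homology class of a knot nearly determines $\beta$.

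\begin{lem}\label{lem:compare}
Let $Y\subset M$ be a compact connected $3$-submanifold, and let $K\subset\inter Y$ be a knot that is null-homologous mod $2$ in $M$. Suppose that $Y$ is $K$-thin. If $L\subset\inter Y$ is a knot or is empty, and $[L]=[K]$ in $H_1(Y;\F_2)$, then
\[
\beta(K)\le\beta(L)+2g(\partial Y)+1.
\]
\end{lem}

\begin{proof}
Let $\Sigma$ be a cover realizing $\beta(K)$, defined by a chain $C$. Choose a mod $2$ chain $C'\subset\inter Y$ with $\partial C'=K+L$, and let $\Sigma'$ be the cover defined by $C+C'$. It is branched along $L$, and it agrees with $\Sigma$ over the exterior of $Y$. If $\wt Y\subset\Sigma$ and $\wt Y'\subset\Sigma'$ are the preimages of $Y$, then excision gives
\[
H_1(\Sigma,\wt Y;\F_3)\cong H_1(\Sigma',\wt Y';\F_3).
\]
Since $\wt Y'$ has at most two components, this space has dimension at most $b(\Sigma')+1$. Therefore $b(\Sigma)\le b(\wt Y)+b(\Sigma')+1$.

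Now $Y$ lies in a regular neighborhood of a graph that contains the branch set $K$. So $\wt Y$ lies in a regular neighborhood of the preimage of this graph. By Lemma~\ref{lem:half}, $b(\wt Y)=g(\partial\wt Y)\le2g(\partial Y)$.
\end{proof}

Fix $g\ge0$ and put $K_0:=\nil$. By Proposition~\ref{prop:exist}, there are null-homotopic $g$-characteristic knots $K_1,K_2,\dots$ in $M$ with
\begin{equation}\label{eq:gap}
\beta(K_{i+1})>\beta(K_i)+2g+1\qquad(i\ge0).
\end{equation}

\begin{prop}\label{prop:test}
Let $0\le s\le g$. Let $Y\subset M$ be a compact connected $3$-submanifold such that $g(\partial Y)\le g$ and the image of $H_1(Y;\F_2)\to H_1(M;\F_2)$ has dimension at least $s$. If each of $K_1,\dots,K_{2^{g-s}}$ can be isotoped into $Y$, then the exterior of $Y$ lies in the interior of a handlebody in $M$.
\end{prop}

\begin{proof}
Isotope these knots separately into $\inter Y$, and suppose that the conclusion fails. By Lemma~\ref{lem:thin}, $Y$ is $K_j$-thin for $1\le j\le2^{g-s}$. In particular $\dim H_1(Y;\F_2)\le g$, by Lemma~\ref{lem:half}. So the kernel of $H_1(Y;\F_2)\to H_1(M;\F_2)$ has at most $2^{g-s}$ elements. It contains $[K_0],\dots,[K_{2^{g-s}}]$, and hence $[K_i]=[K_j]$ for some $i<j$. Lemma~\ref{lem:compare} gives $\beta(K_j)\le\beta(K_i)+2g+1$, contrary to \eqref{eq:gap}.
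\end{proof}

\section{Reimbedding in a Handlebody}\label{sec:reimb}

This section proves a relative form of Fox's theorem. We induct on compressions, as in \cite{Fox,ST}. The additional work lies in keeping track of the homotopy class.

\subsection{Inner and Outer Boundary}
Let $H$ be a handlebody. Each closed connected surface $S\subset\inter H$ bounds a unique compact submanifold $R_S\subset\inter H$.

\begin{lem}\label{lem:path}
A path in $R_S$ with endpoints on $S$ is homotopic in $H$, rel endpoints, to a path in $S$.
\end{lem}

\begin{proof}
The manifold $\overline{H-R_S}$ is connected and contains $\partial H$, so it is $\pi_1$-surjective in $H$. Its preimage in the universal cover of $H$ is therefore connected. As the universal cover is simply connected, each component of the preimage of $R_S$ has connected boundary. So the ends of a lift of the path can be joined in the preimage of $S$.
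\end{proof}

We consider compact connected $3$-submanifolds $X\subset H$ of two types: \emph{type I}, where $\partial H\subset\partial X$, and \emph{type II}, where $X\subset\inter H$. The \emph{outer boundary} $\partial_oX$ is $\partial H$ in type I. In type II it is the component of $\partial X$ that separates $X$ from $\partial H$. Every other component $S$ of $\partial X$ is \emph{inner}, and satisfies $R_S\cap X=S$.

\subsection{Fillings}
A \emph{filling} of $X$ is an abstract $3$-manifold $\widehat X$, obtained from $X$ by successively attaching $2$- and $3$-handles away from $\partial H$, such that the inclusion $X\hookrightarrow H$ extends to a continuous map $\widehat X\to H$. A filling is \emph{complete} if
\begin{itemize}
\item in type I, there is a homeomorphism $\widehat X\to H$ that is the identity on $\partial H$;
\item in type II, $\widehat X$ is a handlebody and $\partial\widehat X$ contains a disk of $\partial_oX$.
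\end{itemize}
In type II we can move the attaching maps by an isotopy of $X$, so that $\partial\widehat X$ contains any prescribed finite family of disjoint disks in $\partial_oX$.

\begin{lem}\label{lem:fill}
Every $X$ of either type has a complete filling.
\end{lem}

\begin{proof}
We first isolate a cancellation step.

\begin{claim*}
Let $A\subset X$ be a submanifold of the same type, and let $S$ be an inner component of $\partial A$ with $X-A\subset R_S$. Suppose that $X$ has a filling $X'=A\cup P$, where $P$ is a handlebody that meets $A$ in disks of $S$ and is obtained from $\overline{X-A}$ by attaching $2$- and $3$-handles. If $A$ has a complete filling, then so does $X$.
\end{claim*}

To see this, let $u\colon X'\to H$ extend the inclusion. A path in $P$ with ends on $S$ is homotopic into $\overline{X-A}\subset R_S$. By Lemma~\ref{lem:path}, its image under $u$ is homotopic rel endpoints into $S$. After absorbing a ball of $P$ into $A$ and adjusting $u$ by a homotopy, we may regard $X'$ as $A$ with $1$-handles attached along $S$. Join the feet of each $1$-handle by a path in $S$ that is homotopic in $H$ to the image of its core. By \S\ref{sec:conv}, these paths can be taken to be disjoint embedded arcs.

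Attach a $2$-handle along each curve that runs once over a $1$-handle and returns along the corresponding arc. These curves have null-homotopic images, so the result $X''$ is a filling of $X$. The handles cancel in pairs, so $X''$ is $A$ with balls attached along disks of $S$. Thus the inclusion $A\hookrightarrow X''$ is homotopic to a homeomorphism that is the identity on $\partial_oA=\partial_oX$. Use this homeomorphism to transfer the handles of a complete filling of $A$ to $X''$. By homotopy extension, the map $X''\to H$ extends over them. This proves the claim.

Now put $F:=\partial X-\partial H$ and induct on $\kappa(F)$. If $\kappa(F)=0$, then each component of $F$ bounds a ball in $H$. Adding the inner balls gives $H$ in type I and a ball in type II.

If $\kappa(F)>0$, then $F$ has a compression disk $D\subset\inter H$, by the loop theorem and because $\pi_1(H)$ is free. Let $Q$ be the $2$-handle with core $D$.

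\smallskip\noindent\emph{Case 1: $D$ lies outside $X$.}
By induction, $X\cup Q$ has a complete filling. In type II, arrange that its boundary contains a disk of $\partial_o(X\cup Q)\cap\partial_oX$. It is then a complete filling of $X$.

\smallskip\noindent\emph{Case 2: $D\subset X$, and $A:=\overline{X-Q}$ is connected.}
By induction, $A$ has a complete filling $\widehat A$. Since closed surfaces separate $H$, both feet of the $1$-handle $Q$ lie on one component $S$ of $\partial A$. If $S$ is inner, apply the claim with $P=Q$. If $S$ is outer, then $A$ has type II. Arrange that both feet lie in $\partial\widehat A$; then $\widehat A\cup Q$ is a complete filling of $X$.

\smallskip\noindent\emph{Case 3: $D\subset X$, and $\overline{X-Q}$ has two components $A$ and $A'$.}
By induction, they have complete fillings $\widehat A$ and $\widehat A'$. Let the feet of $Q$ lie on the components $S\subset\partial A$ and $S'\subset\partial A'$. These are not both inner. Indeed, if $S$ is inner then $S'\subset\inter R_S$, so $R_{S'}\subset\inter R_S$ and $R_{S'}$ does not contain $A$.

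So we may assume that $S'$ is outer. Then $A'$ has type II, and we arrange that its foot lies in $\partial\widehat A'$. If $S$ is inner, apply the claim with $P=Q\cup\widehat A'$. If $S$ is outer, arrange the same for $A$; then the handlebody $\widehat A\cup Q\cup\widehat A'$ is a complete filling of $X$.
\end{proof}

\begin{prop}\label{prop:fox}
Let $X$ be a compact connected $3$-submanifold of a handlebody $H$, with $\partial H\subset\partial X$. Then $X\hookrightarrow H$ is homotopic rel $\partial H$ to an embedding $f$ such that $\overline{H-f(X)}$ is a disjoint union of handlebodies.
\end{prop}

\begin{proof}
Take a complete filling $\widehat X$, with its extension $u\colon\widehat X\to H$ and its homeomorphism $\varphi\colon\widehat X\to H$. Put $f:=\varphi|_X$. Turning the handles upside down shows that $\overline{H-f(X)}$ is built from $0$- and $1$-handles. The maps $u$ and $\varphi$ agree on $\partial H$. Since $\widehat X$ is obtained from $\partial H$ by attaching $2$- and $3$-cells, and $\pi_2(H)=\pi_3(H)=0$, they are homotopic rel $\partial H$. Restrict this homotopy to $X$.
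\end{proof}

\section{Brunnian Moves}\label{sec:moves}

We turn to Theorem~\ref{thm:lower}. The moves below are a variant of Habiro's $C_n$-moves \cite{Hab}, in a braid form close to Stanford's \cite{Sta}. The next two lemmas are analogues of standard facts about claspers, and we prove them directly.

\subsection{Definition and Properties}
A pure braid is \emph{Brunnian} if deleting any one strand makes it trivial. Let $d\ge2$. A \emph{$d$-disk} for a knot $J\subset M$ is an embedding of a fixed oriented disk with $d$ marked points, which meets $J$ transversely and exactly in the marked points. A \emph{$d$-move} thickens such a disk to a cylinder and replaces the $d$ vertical strands by a Brunnian braid. The inverse of a $d$-move is a $d$-move.

Write $\sim_d$ for the equivalence relation generated by isotopy and $d$-moves. A crossing change is a $2$-move, so homotopic knots are $\sim_2$-equivalent.

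A $d$-disk can be shrunk to a thin ribbon around a star. It then consists of a small central disk, $d$ bands called \emph{legs}, and $d$ small \emph{end disks} around the marked points.

\begin{lem}\label{lem:commute}
Suppose that a $d$-move takes $J$ to $J'$, and that $L\sim_{d+1}J$. Then some $d$-move takes $L$ to a knot $L'\sim_{d+1}J'$.
\end{lem}

\begin{proof}
By induction, assume that $L$ is obtained from $J$ by one $(d+1)$-move. Shrink both disks to ribbons. By general position they can be made disjoint, using isotopies that preserve $J$. The two moves then commute.
\end{proof}

\begin{lem}\label{lem:legs}
Suppose that two $d$-disks for $J$ have the same central disk and the same end disks, and that the cores of corresponding legs are homotopic in $M$ rel endpoints. Then inserting the same Brunnian braid along the two disks gives $\sim_{d+1}$-equivalent knots.
\end{lem}

\begin{proof}
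The ribbons are related by isotopies preserving $J$ and by three operations: passing a leg through $J$, passing a leg through a leg, and adding a full twist to a leg.

For the first operation, the ribbons before and after lie in a common $(d+1)$-disk, in which the leg passes on either side of the new marked point. The two moves insert braids $\sigma$ and $\sigma'$ on $d+1$ strands. Both become trivial when an old strand is deleted, and they become equal when the new strand is deleted. So $\sigma^{-1}\sigma'$ is Brunnian, and the resulting knots differ by a $(d+1)$-move.

For the second, push one leg along the other and around its end disk. This achieves the crossing change by passing through $J$ twice. If a leg crosses itself, push the part that is nearer to the center.

For the third, rotate the end disk once about $J$, by an isotopy preserving $J$. This winds the leg once around $J$. Unwind it by passing it once through $J$. A curl remains in the ribbon, and this is isotopic to a full twist. Either sign can be obtained.
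\end{proof}

\subsection{Adapted Knots}
Let $U\subset M$ be a $\pi_1$-surjective handlebody, and let $a_1,\dots,a_k$, with $k\ge1$, be disjoint properly embedded arcs in its exterior. A knot is \emph{adapted} if it is the union of $a_1,\dots,a_k$ and a trivial tangle in $U$, that is, $k$ arcs that are simultaneously $\partial$-parallel.

\begin{prop}\label{prop:adapted}
Every knot $K\subset M$ is $\sim_{k+1}$-equivalent to an adapted knot.
\end{prop}

\begin{proof}
We may assume that an adapted knot crosses a collar of $\partial U$ in $U$ in $2k$ vertical strands. Let $S$ be the middle level of the collar. Inserting a pure braid of the surface $S$ into these strands gives another adapted knot, since the two tangles differ by a homeomorphism of $U$.

Start with any adapted knot. Since $\pi_1(S)\to\pi_1(M)$ is onto, we can run one strand around a suitable loop of $S$ to make the knot homotopic to $K$. It is then $\sim_2$-equivalent to $K$.

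Let $2\le d\le k$, and suppose that some adapted knot is $\sim_d$-equivalent to $K$. We show that the same holds for $\sim_{d+1}$. By Lemma~\ref{lem:commute} and induction on the number of $d$-moves, it is enough to show that the result of one $d$-move on an adapted knot $c$ is $\sim_{d+1}$-equivalent to an adapted knot.

Slide the end disks along $c$, keeping their cyclic order, onto $d$ different arcs $a_i$. At the two ends of $a_i$, the knot crosses $S$ in opposite directions. So each end disk can be slid further, into $S$, so that its orientation agrees with a fixed orientation of $S$. Move the central disk into $S$ as well, respecting orientations. By $\pi_1$-surjectivity, each leg is homotopic rel endpoints to a path in $S$. By \S\ref{sec:conv}, these paths are realized by the legs of a $d$-disk contained in $S$, which we perturb off the other points of $c\cap S$. A move along this disk inserts a braid in the collar, and so gives an adapted knot. Lemma~\ref{lem:legs} completes the step.
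\end{proof}

\section{Handlebodies with Prescribed Knots}\label{sec:prescribed}

\subsection{Brunnian Reimbeddings}\label{sec:brunn}
Let $f\colon V\to M$ be an embedding of a handlebody. Suppose that a ball $B=D^2\times[0,1]$ in $M$ meets $f(V)$ in vertical solid tubes $t_0,\dots,t_k$. Reimbed the tubes in $B$, fixing their ends, in such a way that the reimbedding of any $k$ of them is isotopic to the inclusion rel ends. We call the resulting $f'\colon V\to M$ a \emph{Brunnian reimbedding}. It is homotopic to $f$, and it has the following property.
\begin{itemize}
\item[$(*)$] If $V'\subset V$ is a subpolyhedron and $f(V')$ misses one of the tubes, then $f'|_{V'}$ is ambient isotopic to $f|_{V'}$.
\end{itemize}

One example is given by letting the tubes follow a Brunnian braid. A second is given by the satellite operation known as \emph{infection} (see \cite{COT}), which we now describe.

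Let $x_0,\dots,x_k$ be the standard generators of the fundamental group of a horizontal disk with the tubes removed, and put
\[
w_0:=x_0,\qquad w_j:=[w_{j-1},x_j].
\]
Let an extra braid strand trace out the loop $w_k$, and close it up by a vertical arc near $\partial D^2\times[0,1]$. This gives an unknotted curve $\eta\subset B$ that misses the tubes and represents $w_k$. The word $w_k$ becomes trivial when any $x_j$ is set to $1$. So for each $j$, the curve $\eta$ bounds a disk in $B$ that misses all tubes other than $t_j$.

Let $J$ be a knot in $S^3$. Replace a solid torus around $\eta$ by $E(J)$, gluing the meridian of $J$ to the longitude of $\eta$ and the longitude of $J$ to the meridian of $\eta$. Since $\eta$ is unknotted, this turns $B$ into another ball. Identify that ball with $B$ rel boundary; by the Alexander trick, the identification is unique up to isotopy. For each $j$, it can be chosen to be the identity outside a smaller ball that misses the tubes other than $t_j$. So the effect on the tubes is a Brunnian reimbedding.

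\subsection{The Construction}

\begin{prop}\label{prop:lower}
Suppose that $\pi_1(M)$ is not one-relator. Let $m\ge0$ and $g=r(M)+m$. For any $2^m-1$ knots in $M$, there is a $\pi_1$-surjective handlebody of genus $g$ into which each of them can be isotoped, and whose exterior lies in no handlebody in $M$.
\end{prop}

\begin{proof}
Label the knots $L_I$, where $I$ runs over the non-empty subsets of $\{1,\dots,m\}$. Let $V$ be obtained from a handlebody $U$ of genus $r(M)$ by attaching $1$-handles $Q_1,\dots,Q_m$, and put $V_I:=U\cup\bigcup_{i\in I}Q_i$. We consider embeddings $f\colon V\to M$ for which $f(U)$ is $\pi_1$-surjective. Let $Z_I$ be the exterior of $f(V_I)$, and let $\mu_i$ be a meridian of $f(Q_i)$.

Call a homomorphism $\rho$ from $\pi_1(Z_I)$ to a free group $\Phi$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $\ker\rho$ is contained in the kernel of $\pi_1(Z_I)\to\pi_1(M)$;
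\item[(b)] $\rho(\mu_i)\ne1$ for all $i\in I$;
\item[(c)] for every homomorphism $q$ from $\Phi$ to a finite group, the cover $\wt Z_I$ with group $\ker(q\rho)$ satisfies $b(\wt Z_I)\le gn$, where $n$ is its degree.
\end{enumerate}
Say that $I$ is \emph{settled} if $\pi_1(Z_I)$ has no admissible homomorphism and, when $I\ne\nil$, the knot $L_I$ can be isotoped into $f(V_I)$. This depends only on the isotopy class of $f|_{V_I}$.

\smallskip\noindent\emph{Step 1: it is enough to settle every $I$, including $\nil$.}
Suppose that the exterior $Z$ of $f(V)$ lies in a handlebody $H\subset M$. Let $\rho\colon\pi_1(Z)\to\pi_1(H)$ be induced by inclusion, and put $I:=\{i:\rho(\mu_i)\ne1\}$. The manifold $Z_I$ is obtained from $Z$ by attaching $2$-handles along the $\mu_j$ with $j\notin I$. So $\rho$ descends to $\pi_1(Z_I)$, where it satisfies (a) and (b).

For (c), the preimage $\wt Z$ of $Z$ in $\wt Z_I$ embeds in a finite cover of $H$. Also $\wt Z_I$ is obtained from $\wt Z$ by attaching $2$-handles. By Lemma~\ref{lem:half},
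\[
b(\wt Z_I)\le b(\wt Z)=g(\partial\wt Z)\le gn.
\]
Thus $I$ is not settled. This proves Step 1.

We treat the subsets in order of non-decreasing size. Fix $I$, and relabel so that $I=\{1,\dots,k\}$, where $k\ge0$. We will settle $I$ using only ambient isotopies and Brunnian reimbeddings that have a tube in each of $Q_1,\dots,Q_k$. No earlier subset contains $I$, so by $(*)$ the earlier subsets remain settled.

\smallskip\noindent\emph{Step 2: placing the knot $L_I$.}
Suppose that $k\ge1$. Apply Proposition~\ref{prop:adapted} to $f(U)$ and the cores of $f(Q_1),\dots,f(Q_k)$. We get a knot $c\subset V_I$, made of the cores of these handles and a trivial tangle in $U$, with $f(c)\sim_{k+1}L_I$.

Since the tangle is trivial, there are disjoint properly embedded disks $\Delta_1,\dots,\Delta_p$ in $U$, missing $c$ and the feet of all the $Q_j$, that cut $V_I$ into a solid torus with core $c$. In particular, $V$ is a regular neighborhood of a graph $G\supset c$ that meets each $Q_j$ in its core.

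Consider any $(k+1)$-move on $f(c)$. Slide its end disks into $f(Q_1),\dots,f(Q_k)$, with at least one in each. By general position, its ribbon meets $f(G)$ only in the marked points. After shrinking $f(V)$ toward $f(G)$, we can perform the move by a Brunnian reimbedding of the permitted kind. Repeating this, we arrange that $f(c)$ is isotopic to $L_I$.

If $k=0$, put $c=\nil$ and let $\Delta_1,\dots,\Delta_p$ cut $U$ into a ball.

\smallskip\noindent\emph{Step 3: infection.}
Write $Z^0$ for the present exterior of $f(V_I)$. Fix a finite generating set $\mathcal G$ of $\pi_1(Z^0)$ that contains $1$. Choose elements $\mu_i,\nu_l\in\pi_1(Z^0)$ that represent the meridians $\mu_i$ and the curves $f(\partial\Delta_l)$.

For each $l$ and each $(\gamma_1,\dots,\gamma_k)\in\mathcal G^k$, choose a ball as in \S\ref{sec:brunn} whose tubes are neighborhoods of $f(\Delta_l)$ and of cocores of $f(Q_1),\dots,f(Q_k)$, and for which
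\[
x_0=\nu_l,\qquad x_j=\gamma_j\mu_j\gamma_j^{-1}\quad(1\le j\le k)
\]
in $\pi_1(Z^0)$. Such a ball is obtained by thickening a ribbon whose end disks are slight enlargements of these meridian disks, and whose legs run through $M-f(V)$ in the required homotopy classes. Using parallel disks and general position, we make all the balls disjoint.

Let $J$ be the connected sum of $2g+1$ trefoils, and infect along the curve $\eta$ in each ball, using $J$. The knot $c$ misses the tube $t_0$ of each ball. So by $(*)$, its image is still isotopic to $L_I$ when $k\ge1$. The new exterior $Z_I$ is obtained from $Z^0$ by replacing a solid torus around each $\eta$ by $E(J)$.

\smallskip\noindent\emph{Step 4: $\pi_1(Z_I)$ now has no admissible homomorphism.}
Suppose that $\rho$ is one. Collapsing each $E(J)$ back to a solid torus gives a surjection $\theta\colon\pi_1(Z_I)\to\pi_1(Z^0)$. Its kernel is normally generated by the commutator subgroups of the knot groups. It preserves the meridians $\mu_i$ and commutes with the maps to $\pi_1(M)$, because all changes took place inside balls.

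A free quotient of a knot group is cyclic. Hence $\rho=\rho_0\theta$ for some $\rho_0\colon\pi_1(Z^0)\to\Phi$. Let $\Phi_0$ be the image of $\rho_0$. By general position $\pi_1(Z^0)\to\pi_1(M)$ is onto, and by (a) it factors through $\Phi_0$. In particular, the free group $\Phi_0$ is not cyclic.

We first show that $\rho_0(\eta)=1$ for each infection curve $\eta$. Suppose not. Free groups are residually finite $2$-groups, so $\rho_0(\eta)$ survives in a finite $2$-group quotient of $\Phi$. Let $q$ be the map onto such a quotient of least order. Then $q\rho_0(\eta)$ lies in a central subgroup of order two, so it has order two.

In the corresponding cover $\wt Z_I$, of degree $n$, the copy of $E(J)$ at $\eta$ has as its preimage $n/2$ copies of the connected double cover $\wt E$ of $E(J)$. Each has connected boundary, so their complement is connected. It follows that $H_1(\wt Z_I;\F_3)$ maps onto the direct sum of $n/2$ copies of $H_1(\wt E,\partial\wt E;\F_3)$. The latter is the first homology of the double branched cover of $J$, and has dimension $2g+1$. So $b(\wt Z_I)\ge(2g+1)n/2>gn$, contrary to (c).

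Next we show that $\rho_0(\nu_l)=1$ for each $l$. For any non-trivial $x,y\in\Phi_0$, there is $\gamma\in\mathcal G$ with
\[
[x,\ \rho_0(\gamma)\,y\,\rho_0(\gamma)^{-1}]\ne1.
\]
Otherwise $y$ and all these conjugates of $y$ would lie in the centralizer of $x$. This centralizer is cyclic and malnormal, so it would contain $\rho_0(\mathcal G)$, and $\Phi_0$ would be cyclic. Now if $\rho_0(\nu_l)\ne1$, then by (b) we can choose $\gamma_1,\dots,\gamma_k$ in turn so that $\rho_0(w_0),\dots,\rho_0(w_k)$ are all non-trivial. This is impossible, since $w_k$ is represented by an infection curve.

Attaching $2$-handles to $Z^0$ along the $\nu_l$ gives the exterior of a knot if $k\ge1$, and of a ball if $k=0$. Let $\pi$ be its fundamental group. We have shown that $\pi\to\pi_1(M)$ factors as a composition of surjections $\pi\to\Phi_0\to\pi_1(M)$. The kernel of the composition is the normal closure of at most one element. So the same is true of the kernel of $\Phi_0\to\pi_1(M)$, and $\pi_1(M)$ is one-relator. This contradiction settles $I$.
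\end{proof}

\section{Main Theorem and Examples}\label{sec:main}

\subsection{Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the first $2^g$ knots of the sequence in \eqref{eq:gap}. Clearly (2) implies (1). Also (3) implies (2), since any knot can be pushed off a spine of $H$ and hence into $W$.

Assume (1). By Proposition~\ref{prop:test} with $s=0$, the exterior of $Y$ lies in a regular neighborhood of a graph. Given a splitting $M=W\cup H$, isotope a spine of $W$ off that graph, and then isotope $W$ off the neighborhood. This gives (3).

Finally, let $W\subset\inter Y$. Since $Y$ and $\partial W$ are connected, so is $X:=Y\cap H$. Apply Proposition~\ref{prop:fox} to $X$, and extend the embedding and the homotopy by the identity on $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Theorem~\ref{thm:main}, the exterior of a Bing submanifold lies in a handlebody. So the handlebody of Proposition~\ref{prop:lower} is not a Bing submanifold.

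It remains to check that $\pi_1(M)$ is not one-relator when it is non-cyclic and $M$ is irreducible. A non-cyclic one-relator group has infinite abelianization. If $\pi_1(M)$ is infinite, then $M$ is aspherical, so $\pi_1(M)$ is torsion-free of cohomological dimension three. But torsion-free one-relator groups have cohomological dimension at most two \cite{Lyn}.
\end{proof}

\subsection{Special Cases}
Theorem~\ref{thm:nak} follows from Theorem~\ref{thm:main} on taking $g=g(\partial Y)$, and with it Theorem~\ref{thm:fox}. Neither was used in the proof. For handlebodies we obtain a finite form of the theorem of Kobayashi and Nishi.

\begin{coro}\label{cor:genus}
The manifold $M$ has a Heegaard splitting of genus $g$ if and only if it contains a genus $g$ handlebody into which each of $K_1,\dots,K_{2^g}$ can be isotoped. The inclusion of any such handlebody is homotopic to an embedding onto one half of a Heegaard splitting.
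\end{coro}

\begin{proof}
One half of a Heegaard splitting is a Bing submanifold. Conversely, the image of a handlebody under a Fox reimbedding is one half of a Heegaard splitting.
\end{proof}

\begin{exa}
Exponentially many knots are needed even in Corollary~\ref{cor:genus}. Schultens and Weidmann \cite{SW} constructed closed graph manifolds of Heegaard genus $4n$ and rank at most $3n$. By Theorem~\ref{thm:lower}, any $2^{n-1}-1$ knots in such a manifold can each be isotoped into one handlebody of genus $4n-1$. This handlebody has no Fox reimbedding at all.
\end{exa}

\subsection{Homotopy vs.\ Isotopy}
Nakamura observed that a submanifold into which every loop can be \emph{homotoped} need not be a Bing submanifold \cite[\S6.3]{Nak}. We can count how many isotopy conditions separate the two notions.

Let $\tau(M,g)$ be the least size of a list of knots with this property: a compact connected $Y$ with $g(\partial Y)\le g$ is a Bing submanifold whenever each knot on the list can be isotoped into it. Let $\tau_\pi(M,g)$ be the corresponding number when only $\pi_1$-surjective $Y$ are considered.

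\begin{coro}\label{cor:count}
Suppose that $\pi_1(M)$ is not one-relator. Put $r=r(M)$ and $s=\dim H_1(M;\F_2)$. For all $g\ge r$,
\[
2^{g-r}\le\tau_\pi(M,g)\le2^{g-s}
\qquad\text{and}\qquad
2^{g-r}\le\tau(M,g)\le2^{g-s}+s.
\]
In particular, $\tau_\pi(M,g)=2^{g-r}$ whenever $r=s$.
\end{coro}

\begin{proof}
The lower bounds are Theorem~\ref{thm:lower}. The upper bound for $\tau_\pi$ follows from Proposition~\ref{prop:test}. For $\tau$, add to the list $s$ knots that generate $H_1(M;\F_2)$.
\end{proof}

\begin{rem}
Some hypothesis on $M$ is needed for the lower bound. If $M$ has a Heegaard splitting of genus one, a submanifold whose interior contains the core of one of the solid tori is a Bing submanifold, so $\tau(M,g)\le1$ for all $g$. We have not determined the growth of $\tau(M,g)$ for the other manifolds with one-relator fundamental group, such as $(S^2\times S^1)\#(S^2\times S^1)$.
\end{rem}

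\end{document}
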